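\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bs}{\mathbf s}
\newcommand{\mg}[2]{\langle\nabla #1\rangle_{#2}}
\DeclareMathOperator*{\avg}{avg}

\title[Unweighted discretizations of the Steklov and Neumann problems]{Unweighted graph discretizations of the Steklov and Neumann problems down to the percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Steklov and Neumann spectra of a compact Riemannian $n$-manifold are limits of spectra of unweighted random graphs with bounded mean degree. The vertices are $N$ independent uniform points. Two of them are joined either when their distance is less than $tN^{-1/n}$, or when one is among the $\kappa$ nearest neighbours of the other. The parameters $t$ and $\kappa$ are fixed. For every $t$ above the percolation threshold, and for every $\kappa$ above a dimensional constant, the rescaled eigenvalues and the eigenvectors of the largest component converge at a polynomial rate. The scaling constants do not depend on the manifold. For $t$ below the threshold, convergence fails.
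\end{abstract}

\maketitle

\section{Introduction}

This paper shows that a convergent graph discretization of the Steklov and Neumann problems needs neither weights nor large degrees, provided that the vertices are chosen at random. Burago, Ivanov and Kurylev~\cite{BIK} approximated the Laplace spectrum of a closed manifold by weighted graphs which join the points of an $\epsilon$-net at distance less than $\rho$. Audet-Beaumont~\cite{AB} recently did the same for the Steklov and Neumann problems. Both error estimates contain the term $\epsilon/\rho$. They are small only when every vertex has many neighbours, so that a sum over the neighbours is close to an integral. The known results for random points on manifolds have the same restriction. However, the graphs used to transfer geometric inequalities, as in~\cite{CGR}, are unweighted and have bounded degree, and those used in data analysis usually have a small fixed number of neighbours. We prove spectral convergence for random graphs of this kind.

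Let $(M,g)$ be a compact connected smooth Riemannian manifold of dimension $n\geq2$, scaled to have volume one. Its boundary $\Sigma$ may be empty, and its distance is denoted by $d$. We write $\lambda_k(M)$ and $\sigma_k(M)$, $k\geq0$, for its Neumann and Steklov eigenvalues.

\subsection{Discrete problems and main results}
Let $X$ consist of $N$ independent uniform points of $M$, and set $h:=N^{-1/n}$. We build a graph $G$ on $X$ by one of two rules.
\begin{enumerate}
\item[(P)] \emph{Proximity.} Join two points when their distance is less than $th$.
\item[(N)] \emph{Nearest neighbours.} Join two points when one of them is among the $\kappa$ nearest neighbours of the other.
\end{enumerate}
The numbers $t$ and $\kappa$ do not depend on $N$, so the mean degree stays bounded. Let $t_c=t_c(n)$ be the percolation threshold of rule (P) for a Poisson process of intensity one in $\R^n$. We call the rule \emph{admissible} if it is (P) with $t>t_c$, or (N) with $\kappa\geq\kappa_0(n)$. The constant $\kappa_0(n)$ is chosen in Lemma~\ref{lem:regular}.

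The graph $G$ need not be connected. Let $\Gamma$ be its largest component. Fix $w>0$ and define the boundary vertices and the energy by
$$B:=\{x\in\Gamma: d(x,\Sigma)<wh\},\qquad E(u):=\sum_{xy}(u(x)-u(y))^2,$$
where the sum runs over the edges of $\Gamma$. The usual Steklov eigenvalues of the graph with boundary $(\Gamma,B)$ are
$$\sigma_k(\Gamma,B):=\min_{\mathcal L:\ \dim \mathcal L=\dim \mathcal L|_B=k+1}\ \max_{0\neq u\in\mathcal L}\frac{E(u)}{\sum_{x\in B}u(x)^2}.$$

The statements involve three constants. The \emph{effective conductance} $a>0$ and the \emph{density} $\theta>0$ depend only on $n$ and the rule. The \emph{boundary density} $\theta_w$ depends also on $w$. We always assume that $\theta_w>0$. This holds for all $w>0$ under (P), and for all large $w$ under (N). An event holds \emph{with high probability} if, for every $A>0$, its probability is at least $1-N^{-A}$ for all large $N$.

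\begin{theorem}\label{thm1}
For every admissible rule there is $\alpha>0$, depending only on $n$ and the rule, with the following property. If $\Sigma\neq\emptyset$, then with high probability
$$\left|\frac{\theta_w}{a}\,N^{1/n}\sigma_k(\Gamma,B)-\sigma_k(M)\right|\leq N^{-\alpha}\qquad\text{for all }0\leq k\leq N^\alpha.$$
In particular, $\frac{\theta_w}{a}N^{1/n}\sigma_k(\Gamma,B)\to\sigma_k(M)$ almost surely for every $k$.
\end{theorem}

Replacing $B$ by $\Gamma$ in the min--max formula gives the eigenvalues $\lambda_k(\Gamma)$ of the combinatorial Laplacian. The next theorem includes the case of closed manifolds.

\begin{theorem}\label{thm2}
For every admissible rule there is $\alpha>0$, depending only on $n$ and the rule, such that with high probability
$$\left|\frac{\theta}{a}\,N^{2/n}\lambda_k(\Gamma)-\lambda_k(M)\right|\leq N^{-\alpha}\qquad\text{for all }0\leq k\leq N^\alpha.$$
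\end{theorem}

The eigenvectors converge as well.

\begin{theorem}\label{thm3}
For every admissible rule there is $\alpha>0$, depending only on $n$ and the rule, such that the following holds with high probability for each fixed $k$. For every eigenvector $u$ belonging to $\lambda_k(\Gamma)$, there is an eigenfunction $f$ belonging to $\lambda_k(M)$ with
$$\sum_{x\in\Gamma}(u(x)-f(x))^2\leq N^{-\alpha}\sum_{x\in\Gamma}u(x)^2.$$
The same holds for $\sigma_k(\Gamma,B)$ and $\sigma_k(M)$, with both sums taken over $B$.
\end{theorem}

Finally, the threshold $t_c$ cannot be lowered.

\begin{theorem}\label{thm4}
Consider rule \textup{(P)} with $t<t_c$. With high probability, every positive Neumann or Steklov eigenvalue of every component of $G$ is at least $(\log N)^{-4n-4}$. Hence the conclusions of Theorems~\ref{thm1} and~\ref{thm2} fail for any positive scaling constants.
\end{theorem}

\begin{remark}
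The rules may use the distance of an ambient manifold instead of $d$; see Section~\ref{sec:construction}. Rule \textup{(N)} also allows nonuniform sampling. Suppose that the points have a smooth positive density $\varrho$ for a metric $g_0$, and that the neighbours are computed with $g_0$. Then the theorems apply with $g=\varrho^{2/n}g_0$. The limit operator in Theorem~\ref{thm2} is $-\varrho^{-1}\operatorname{div}_{g_0}(\varrho^{1-2/n}\nabla\,\cdot\,)$. Up to a constant, this is the operator found in~\cite{CG} when $\kappa$ grows with $N$.
\end{remark}

\begin{remark}
The constants $a,\theta,\theta_w$ are not explicit, but they cancel in ratios such as $\sigma_k/\sigma_1$. We do not obtain the optimal values of $\alpha$ and $\kappa_0$, and we do not treat $t=t_c$. In contrast with~\cite{BIK,AB}, our estimates concern random vertex sets, and we do not claim that they are uniform over a class of manifolds.
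\end{remark}

\subsection{Relationship with existing literature}
Unweighted graphs of bounded degree were compared with closed manifolds by Mantuano~\cite{Ma}, and with manifolds with boundary by Colbois, Girouard and Raveendran~\cite{CGR}. These comparisons hold up to multiplicative constants and do not give convergence. Convergence for weighted proximity graphs was proved in~\cite{BIK}, by Lu~\cite{Lu} for the Neumann problem, and in~\cite{AB} for the Steklov problem. The construction of~\cite{AB} uses Voronoi weights and a correction of the energy near the boundary. It also needs either an averaged trace or an upper bound on the connection radius in terms of the mesh size.

For random points on closed manifolds, convergence rates were obtained by Garc\'ia Trillos, Gerlach, Hein and Slep\v cev~\cite{GGHS}. Calder and Garc\'ia Trillos~\cite{CG} improved them and treated nearest neighbour graphs, and Inagaki~\cite{In} weakened the curvature assumptions. Lyons~\cite{Ly} proved almost sure convergence for the Steklov problem on Euclidean domains. We follow him in using a thin layer of sample points as the boundary. In all these works the number of neighbours tends to infinity.

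The closest earlier results at bounded mean degree are due to Armstrong and Venkatraman~\cite{AV1,AV2}. They consider rule (P) above the percolation threshold for a Poisson process in Euclidean space. For the Dirichlet problem in a Euclidean domain they obtain optimal rates, which are stronger than ours. Qualitative homogenization results in Euclidean space can be found in~\cite{BC,Fa}. To our knowledge, spectral convergence at bounded mean degree was not known for these graphs on curved manifolds, for the Steklov problem, or for nearest neighbour graphs with fixed $\kappa$.

Two of our tools are adapted from other work. Section~\ref{sec:flat} follows the subadditive method of Armstrong and Smart~\cite{AS}, in the form given in~\cite[Chapter 2]{AKM}. This method was carried over to percolation clusters in~\cite{AD,AV1}. Our version assumes only the local connectivity property of Lemma~\ref{lem:regular}, which lets us treat both rules together. That lemma is a block renormalization in the style of~\cite{AP,PP}. Percolation of nearest neighbour graphs for large $\kappa$ goes back to H\"aggstr\"om and Meester~\cite{HM}.

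\subsection{Sketch of the proof and plan of the paper}
As in~\cite{BIK,AB}, we compare Rayleigh quotients in both directions. At bounded degree the restriction of a smooth function has too much energy, so the comparison cannot be made vertex by vertex. We make it on cubes containing a small power of $N$ points. On most such cubes the graph can be coupled exactly with a Euclidean one, for which we estimate the least energy of a function with a given mean slope. On the remaining cubes, and near $\Sigma$, we use a crude bound which loses a power of $\log N$. The loss is harmless because these regions have polynomially small volume.

Section~\ref{sec:construction} fixes the setting, and Section~\ref{sec:prelim} proves the crude bound. Section~\ref{sec:flat} treats the Euclidean problem. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the two comparisons and prove Theorems~\ref{thm1} and~\ref{thm2}. Theorems~\ref{thm3} and~\ref{thm4} are proved in Section~\ref{sec:last}.

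\section{Construction of the discrete operators}\label{sec:construction}

\subsection{Geometric setting and vertex sets}
The rules may be applied with any symmetric measurable function $\tilde d$ such that
\begin{equation}\label{eq:dtilde}
C^{-1}d\leq\tilde d\leq Cd,\qquad |\tilde d(x,y)-\omega(x)d(x,y)|\leq C\,d(x,y)^2,
\end{equation}
where $\omega$ is a positive Lipschitz function. Under (P) we require $\omega\equiv1$. Under (N), ties are broken by a fixed measurable order on $M$. Condition~\eqref{eq:dtilde} holds with $\omega\equiv1$ for the ambient distance when $M$ is a domain in a complete manifold, as in~\cite{AB}, or a submanifold of a Euclidean space. It holds with $\omega=\varrho^{-1/n}$ for the distance of $g_0=\varrho^{-2/n}g$.

From now on $X$ is a Poisson process of intensity $N\,d\mathrm{vol}_g$. It has exactly $N$ points with probability at least $cN^{-1/2}$, and conditionally on this event it is a uniform sample. So statements that hold with high probability pass to the original model.

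Let $M_N:=(M,h^{-2}g)$. On $M_N$ the process has intensity one. Lengths and balls $B_r(y)$ refer to $M_N$ from now on, and $d,\tilde d$ are rescaled accordingly. Integrals written over $M$ or $\Sigma$, and norms of functions on $M$, still refer to $g$.

\subsection{The flat models}
The \emph{flat models} are obtained by applying the same rule, with the Euclidean distance and $h=1$, to a Poisson process of intensity one on $\R^n$ or on $\HH:=\{x_n\geq0\}$. The constant $\theta$ is the expected number of vertices in $[0,1]^n$ that lie in an infinite component of the model on $\R^n$. The constant $\theta_w$ is the corresponding number for $[0,1]^{n-1}\times[0,w)$ and the model on $\HH$. The constant $a$ is defined in Lemma~\ref{lem:means}.

For large integers $m$ we set
$$L_m:=15^m,\qquad \ell_m:=m^2,\qquad \varepsilon_m:=L_m^{-1/10}.$$
An $m$-\emph{cube} is an axis-parallel cube $Q$ of side $L_m$, and $sQ$ is its concentric dilate by the factor $s$. An event is \emph{overwhelming} if its probability is at least $1-Ce^{-cm^2}$. An intersection of $L_m^C$ overwhelming events is overwhelming. The constants $c,C$ may change from line to line. They may depend on $M$, $\tilde d$, $w$ and the rule, but never on $N$ or $m$. In Section~\ref{sec:flat} they depend only on $n$ and the rule.

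\subsection{Quoted results}
Besides classical elliptic estimates, we use four published results. A subset of $\mathbb Z^n$ is $*$-\emph{connected} if it is connected when points at $\ell^\infty$-distance one are joined.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} \cite{PP}, \cite[Proposition 10.13]{Pe}. Consider the flat rule (P) with $t>t_c$. With probability tending to one as $s\to\infty$, the graph induced on $[0,s]^n$ has a component of diameter at least $s/2$, and all its other components have diameter less than $s/10$.
\item\label{Q2} \cite[Section 10.1]{Pe}. For the flat rule (P) with $t<t_c$, the probability that some vertex in the unit ball is connected to a vertex at distance $r$ or more is at most $Ce^{-cr}$.
\item\label{Q3} \cite[Lemma 2.1]{DP}, \cite{Ti}. Let $\mathcal Z$ be a box in $\mathbb Z^n$, and let $W\subset\mathcal Z$ and $\mathcal Z\setminus W$ both be connected. Then the points of $W$ with a neighbour in $\mathcal Z\setminus W$ form a $*$-connected set.
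\item\label{Q4} \cite{Ja}. Suppose that $q$ random variables bounded by $T$ can be split into $r$ classes, each consisting of independent variables. Then their average differs from its expectation by more than $s$ with probability at most $2\exp(-qs^2/(2rT^2))$.
\end{enumerate}

\section{Preliminary results}\label{sec:prelim}
The rule is assumed to be admissible until the proof of Theorem~\ref{thm4}.

\subsection{Comparison with the flat models}
Fix a finite atlas of $M$ which uses Fermi coordinates near $\Sigma$. A \emph{frozen chart} at $y_0$ is one of these charts, composed with an affine map that makes the metric of $M_N$ Euclidean at $y_0$. Near $\Sigma$ we choose it so that the last coordinate is the distance to $\Sigma$. For $1\leq R\leq Ch^{-1/2}$, it identifies $B_R(y_0)$ with a subset of $\R^n$ or $\HH$. With $\xi:=Rh$, we have on this ball
\begin{equation}\label{eq:chart}
d\mathrm{vol}=(1+O(\xi))\,dx,\quad d(x,y)=(1+O(\xi))|x-y|,\quad \tilde d(x,y)=\omega(y_0)(1+O(\xi))|x-y|.
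\end{equation}
A box $S$ in this ball is \emph{faithful} if the comparisons made by the rule among the points of $X\cap S$ have the same outcome as for the Euclidean distance. These comparisons are $\tilde d(x,y)<t$ under (P), and $\tilde d(x,y)<\tilde d(x,z)$ under (N).

\begin{lemma}\label{lem:couple}
Let $S$ have sides at most $s$, where $s\geq1$. The law of $X\cap S$ is within $C\xi s^n$ of the flat law in total variation, and $S$ is faithful with probability at least $1-C\xi s^{3n}$.
\end{lemma}
\begin{proof}
The two Poisson processes can be coupled so that the expected number of points belonging to only one of them is at most $C\xi s^n$. If $S$ is not faithful, it contains two points with $\big||x-y|-t\big|\leq C\xi$, or three points with $\big||x-y|-|x-z|\big|\leq C\xi s$. The expected number of such pairs and triples is at most $C\xi s^{3n}$.
\end{proof}

\subsection{Local connectivity}
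The following definitions apply to $M_N$ and to both flat models. Let $G_\ell$ be the graph $G$ with the edges longer than $\ell$ removed. A vertex is $\ell$-\emph{large} if a path in $G_\ell$ joins it to a vertex at distance more than $10\ell$. Set $C_0:=200\sqrt n$. We say that $G$ is $\ell$-\emph{regular} on a set $U$ if the following conditions hold for every $y\in U$.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The ball $B_{C_0\ell}(y)$ contains at most $\ell^{n+1}$ vertices.
\item\label{R2} The ball $B_\ell(y)$ contains an $\ell$-large vertex.
\item\label{R3} Any two $\ell$-large vertices in $B_{10\ell}(y)$ are joined by a path of $G_\ell$ inside $B_{C_0\ell}(y)$.
\end{enumerate}
These conditions, and the set of $\ell$-large vertices in $U$, depend only on the points within distance $C\ell$ of $U$. Suppose that $G$ is $\ell$-regular on a connected set $U$ of diameter more than $30\ell$. By \ref{R2} and \ref{R3}, the $\ell$-large vertices of $U$ lie in a single component of $G_\ell$, and every vertex of this component is $\ell$-large. We call it the \emph{large component}.

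\begin{lemma}\label{lem:regular}
Let $\ell\geq C$. On $M_N$, assume also that $N\geq C$ and $\ell\leq(\log N)^2$. For every $y_0$, with probability at least $1-Ce^{-c\ell}$, the graph $G$ is $\ell$-regular on $B_\ell(y_0)$ and no edge longer than $\ell$ has an endpoint in this ball.
\end{lemma}
\begin{proof}
Under (P) the edges have bounded length. Under (N), if $y$ is one of the $\kappa$ nearest neighbours of $x$ and $d(x,y)\geq r$, then $B_{cr}(x)$ contains at most $\kappa$ other points. The expected number of such points $x$ in $B_{Cr}(y_0)$ is at most $Cr^Ce^{-cr^n}$. Summing over $r=2^i\ell$, we may assume that no edge longer than $\ell$ has an endpoint in $B_{2C_0\ell}(y_0)$. The Poisson tail bound gives \ref{R1}.

On $M_N$ we now pass to a frozen chart at $y_0$, with $\xi=O(\ell h)$. Tile $\R^n$ or $\HH$ by closed cubic cells of a fixed side $s$. Given a small $\eta_0=\eta_0(n)$, we will choose $s$ and colour the cells white or black so that the following holds.
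\begin{enumerate}[label=(\alph*)]
\item Each cell is white with probability at least $1-\eta_0$. Its colour depends only on the points within distance $C(n)s$ of it.
\item Each white cell $z$ has a nonempty connected set of vertices $\mathcal C_z$ within distance $Cs$ of it. The sets of two adjacent white cells intersect.
\item Draw a path of $G_\ell$ with straight edges. If it has diameter at least $\ell$ and meets a white cell $z$, then one of its vertices belongs to $\mathcal C_z$ or is adjacent to $\mathcal C_z$.
\end{enumerate}

\emph{Rule} (P). Let $S_z$ be a cube made of $5^n$ cells which contains all cells at $\ell^\infty$ index distance at most $2$ from $z$. Colour $z$ white if the graph induced on $S_z$ has exactly one component $\mathcal C_z$ of diameter at least $s/2$, and the graph induced on $z$ also has a component of diameter at least $s/2$. By \ref{Q1} and Lemma~\ref{lem:couple}, (a) holds if first $s$ and then $N$ are large. If $z,z'$ are adjacent and white, a component of diameter at least $s/2$ in $z'$ is contained in both $\mathcal C_z$ and $\mathcal C_{z'}$. This gives (b). A path as in (c) has a subpath of diameter at least $s/2$ in $S_z$, and this subpath lies in $\mathcal C_z$.

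\emph{Rule} (N). Set $s':=\sqrt n\,s$. Colour $z$ white if it contains a point of $X$ and at most $\kappa$ points lie within distance $20s'$ of its centre. To obtain (a), choose first $s$ and then $\kappa_0$ large in terms of $n$. Let $\mathcal C_z$ be the set of points within distance $5s'$ of the centre. Any two of them are adjacent, and (b) follows. For (c), let $y$ be one of the $\kappa$ nearest neighbours of $x$, and suppose that the segment $xy$ meets $z$. If it meets $z$ within distance $4s'$ of $y$, then $y\in\mathcal C_z$. Otherwise a point $y'\in X\cap z$ satisfies $|x-y'|\leq|x-y|-3s'$. Since $\xi\ell=o(1)$, \eqref{eq:chart} gives $\tilde d(x,y')<\tilde d(x,y)$. So $x$ equals $y'$ or is adjacent to it.

Let $\mathcal Z$ be a cube of cells, of side between $100\ell$ and $101\ell$, which contains $B_{30\ell}(y_0)$. There are at most $3^{ni}$ $*$-paths of $i$ distinct cells starting from a given cell. By (a), each is entirely black with probability at most $\eta_0^{i/C(n)}$. We fix $\eta_0$ small. Then, with probability at least $1-Ce^{-c\ell}$, every $*$-connected black set in $\mathcal Z$ lies in a box of cells of diameter at most $\ell/4$.

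On this event there is no black $*$-crossing of a two-dimensional face of $\mathcal Z$. By planar duality, some connected white cluster $\mathcal K$ of $\mathcal Z$ crosses that face. Let $W$ be a component of $\mathcal Z\setminus\mathcal K$. Then $\mathcal Z\setminus W$ is connected. The cells of $W$ adjacent to $\mathcal Z\setminus W$ are black, so by \ref{Q3} they lie in a box $\mathcal P$ of diameter at most $\ell/4$. The set $\mathcal Z\setminus\mathcal P$ is connected, meets $\mathcal K$, and avoids these cells. Hence it is disjoint from $W$, and $W\subset\mathcal P$. It follows that every connected set of cells in $\mathcal Z$ of diameter more than $\ell/4$ meets $\mathcal K$.

By (b), the set $\mathcal C:=\bigcup_{z\in\mathcal K}\mathcal C_z$ is connected and has a vertex within distance $\ell$ of every point of $\mathcal Z$. Its vertices are therefore $\ell$-large, which gives \ref{R2}. An $\ell$-large vertex in $B_{11\ell}(y_0)$ starts a path of diameter at least $9\ell$ inside $\mathcal Z$. This path meets a cell of $\mathcal K$, so by (c) it is attached to $\mathcal C$. This gives \ref{R3}.
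\end{proof}

\subsection{Interpolation}
Let $G$ be $\ell$-regular on $U$, where $U$ is $M_N$ or a cube of side more than $30\ell$. For a function $u$ on the large component, let $\cD u(y)^2$ be the sum of $(u(x)-u(x'))^2$ over the edges $xx'$ of that component inside $B_{C_0\ell}(y)$. Each edge contributes for a set of points $y$ of volume at most $C\ell^n$.

\begin{lemma}\label{lem:interp}
There is a linear map $I$ into the Lipschitz functions on $U$ with the following properties. The value $Iu(y)$ is a convex combination of values of $u$ in $B_{3\ell}(y)$. For almost every $y\in U$ and every $\ell$-large vertex $x\in B_{10\ell}(y)$,
\begin{equation}\label{eq:interp}
|Iu(y)-u(x)|+|\nabla Iu(y)|\leq\ell^C\,\cD u(y).
\end{equation}
\end{lemma}
\begin{proof}
Let $\{y_i\}$ be a maximal $\ell$-separated set in $U$. Divide the functions $(2\ell-d(\cdot,y_i))_+$ by their sum to obtain a partition of unity $\{\varphi_i\}$, with $\sum_i|\nabla\varphi_i|\leq C$. Choose $\ell$-large vertices $x_i\in B_\ell(y_i)$, and set $Iu:=\sum_iu(x_i)\varphi_i$. By \ref{R1} and \ref{R3}, two $\ell$-large vertices in $B_{10\ell}(y)$ are joined in $B_{C_0\ell}(y)$ by a simple path with at most $\ell^{n+1}$ edges. So the values of $u$ at these vertices differ by at most $\ell^{(n+1)/2}\cD u(y)$. Since $\sum_i\varphi_i=1$, this gives \eqref{eq:interp}.
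\end{proof}

\subsection{Density of the large component}
\begin{lemma}\label{lem:density}
We have $\theta>0$. We have $\theta_w>0$ for large $w$, and for all $w>0$ under \textup{(P)}. Moreover, the following events are overwhelming.
\begin{enumerate}[label=\textup{(\roman*)}]
\item In the model on $\R^n$, a given $m$-cube contains $(\theta+O(\varepsilon_m))L_m^n$ vertices that are $\ell_m$-large.
\item In the model on $\HH$, for a given $m$-cube $Q\subset\R^{n-1}$, the set $Q\times[0,w)$ contains $(\theta_w+O(\varepsilon_m))L_m^{n-1}$ vertices that are $\ell_m$-large.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:regular}, it is an overwhelming event that for all $j\geq m$ the graph is $\ell_j$-regular on $B_{2L_j}(0)$ and has no edge longer than $\ell_j$ there. On this event an $\ell_j$-large vertex in $B_{L_m}(0)$ is also $\ell_{j+1}$-large. So the $\ell_m$-large vertices in this ball are exactly those in an infinite component. In particular, infinite components exist. By translation invariance, $\theta>0$, and $\theta_w>0$ for large $w$. Under (P), adding finitely many uniform points of a bounded set deletes no edge and gives an absolutely continuous law. With positive probability the added points link an infinite component to a given boundary layer. So $\theta_w>0$ for every $w>0$.

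For each unit cube, count its $\ell_m$-large vertices and truncate the result at $\ell_m^{n+1}$. These counts are identically distributed, and each depends only on the points within distance $Cm^2$. By the first paragraph and the Cauchy--Schwarz inequality, their mean is $\theta+O(e^{-cm^2})$. The truncation has no effect when \ref{R1} holds. Now (i) follows from \ref{Q4} with $r,T\leq m^C$ and $s=\varepsilon_m$. The proof of (ii) is the same, with unit columns of height $w$.
\end{proof}

\section{The flat problem}\label{sec:flat}
In this section we work in the model on $\R^n$, and $m$ is always large.

\subsection{Two variational problems on a cube}
Let $Q$ be an $m$-cube, and write $L=L_m$. Call $Q$ \emph{regular} if $G$ is $\ell_m$-regular on $2Q$. This is an overwhelming event. On it, the \emph{edges of $Q$} are the edges of the large component whose midpoint lies in $Q$. Set
$$e_Q(u):=\frac1{|Q|}\sum_{xy\text{ edge of }Q}(u(x)-u(y))^2,\qquad \bs(Q):=\frac1{|Q|}\sum_{xy\text{ edge of }Q}|x-y|^2,$$
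and write $e_Q(u,v)$ for the bilinear form of $e_Q$. Let $\mathcal F_0(Q)$ be the space of functions supported on those vertices in $Q$ whose edges are all edges of $Q$.

We also need a mean gradient. Fix a Lipschitz function $0\leq\psi_Q\leq1$ with the symmetries of $Q$ and with $|\nabla\psi_Q|\leq CL^{-1/2}$. We require that it vanish outside $Q$ and within distance $L^{1/2}$ of $\partial Q$, and that it equal one at depth $2L^{1/2}$ or more. Let $\hat u(y)$ be the value of $u$ at the $\ell_m$-large vertex nearest to $y$, and set
$$\mg uQ:=-\frac1{|Q|}\int_Q\hat u\,\nabla\psi_Q.$$
On the support of $\psi_Q$, the function $\cD u$ involves only edges of $Q$. So integration by parts and \eqref{eq:interp} give
\begin{equation}\label{eq:mg}
\left|\mg uQ-\frac1{|Q|}\int_Q\psi_Q\nabla Iu\right|\leq m^CL^{-1/2}e_Q(u)^{1/2},\qquad |\mg uQ|\leq m^Ce_Q(u)^{1/2}.
\end{equation}
The same proof works for any interpolation from Lemma~\ref{lem:interp} at a scale $\ell$ with $\ell_m/2\leq\ell\leq Cm^2$.

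Let $z_p(x):=p\cdot x$. Define nonnegative symmetric matrices $\ba(Q)$ and $\bb(Q)$ by
$$p\cdot\ba(Q)p:=\min_{\chi\in\mathcal F_0(Q)}e_Q(z_p+\chi),\qquad q\cdot\bb(Q)q:=\max_u\big(2q\cdot\mg uQ-e_Q(u)\big).$$
If $Q$ is not regular, we set $\ba,\bb,\bs$ equal to zero. These quantities depend only on the points in $3Q$, and they are at most $m^C$ by \ref{R1} and \eqref{eq:mg}.

Let $v_Q=z_p+\chi_Q$ be the minimizer in the first problem. It is unique and linear in $p$, and the maximum principle gives $|\chi_Q|\leq CL|p|$. Let $v_Q^*$ be a maximizer in the second problem. Its Euler equation and the Cauchy--Schwarz inequality give, for all $u$,
\begin{equation}\label{eq:euler}
e_Q(v_Q^*,u)=q\cdot\mg uQ,\qquad \mg{v_Q^*}Q=\bb(Q)q,\qquad (q\cdot\mg uQ)^2\leq(q\cdot\bb(Q)q)\,e_Q(u).
\end{equation}
We also have
\begin{equation}\label{eq:slope}
\mg{v_Q}Q=p+O(m^CL^{-1/4}|p|).
\end{equation}
Indeed, $|\hat z_p-z_p|\leq\ell_m|p|$, so $\mg{z_p}Q=p+O(L^{-1/2}|p|)$. The function $I\chi_Q$ is supported within distance $3\ell_m$ of $Q$. Hence $\int\psi_Q\nabla I\chi_Q=-\int(1-\psi_Q)\nabla I\chi_Q$, and the last integrand is supported on a set of volume $CL^{-1/2}|Q|$. Now \eqref{eq:slope} follows from \eqref{eq:interp}, \eqref{eq:mg} and $e_Q(\chi_Q)\leq m^C|p|^2$.

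\subsection{Subadditivity}
For $m/2\leq j<m$, divide $Q$ into $j$-cubes $P$, and write $\avg_j$ for the average over them.

\begin{lemma}\label{lem:subadd}
On an overwhelming event, for all $m/2\leq j<m$ and all $p,q$, we have $\bs(Q)=\avg_j\bs(P)$ and
\begin{align}
\avg_je_P(v_Q-v_P)&=p\cdot\big(\avg_j\ba(P)-\ba(Q)\big)p,\label{eq:suba}\\
\avg_je_P(v^*_Q-v^*_P)&=q\cdot\big(\avg_j\bb(P)-\bb(Q)\big)q+O(\varepsilon_m|q|^2).\label{eq:subb}
\end{align}
\end{lemma}
\begin{proof}
We work on the event that $Q$ and all the cubes $P$ are regular, and that no edge longer than $m^2/4$ has an endpoint in $3Q$. The large component of $P$ has diameter at least $L_j>20\ell_m$. So in $2P$ the $\ell_j$-large and the $\ell_m$-large vertices are the same. The edges of $Q$ are therefore partitioned among the cubes $P$. This gives the claim for $\bs$, and $e_Q=\avg_je_P$.

The function $z_p+\sum_P\chi_P$ is a competitor for $\ba(Q)$. It equals $v_P$ on the edges of $P$. Since $v_Q$ is $e_Q$-orthogonal to $\mathcal F_0(Q)$, we obtain \eqref{eq:suba}.

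The function $\psi_Q-\sum_P\psi_P$ is supported on a set of volume $CL_j^{-1/2}|Q|$, at distance at least $L_j^{1/2}$ from $\partial Q$. By \eqref{eq:interp} and \eqref{eq:mg},
$$\big|\mg uQ-\avg_j\mg uP\big|\leq m^CL_j^{-1/4}e_Q(u)^{1/2}.$$
By \eqref{eq:euler}, $e_P(u-v_P^*)=e_P(u)-2q\cdot\mg uP+q\cdot\bb(P)q$. Take $u=v_Q^*$ and average over $P$. Since $m^CL_j^{-1/4}\leq\varepsilon_m$, this gives \eqref{eq:subb}.
\end{proof}

All three quantities $\ba,\bb,\bs$ are bounded by $m^C$. So discarding the complement of an overwhelming event changes the expectations below by less than $\varepsilon_m$. We use this without further comment. By the symmetries of the cube, $\EE\ba(Q)$ and $\EE\bb(Q)$ are scalar matrices. We denote the scalars by $a_m$ and $b_m$.

\begin{lemma}\label{lem:means}
We have $a_m\leq a_{m-1}+C\varepsilon_m$ and $b_m\leq b_{m-1}+C\varepsilon_m$. The limits $a:=\lim a_m$ and $b:=\lim b_m$ exist, and $ab\geq1$. On an overwhelming event, with $j=\lceil m/2\rceil$,
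\begin{equation}\label{eq:ld}
\ba(Q)\leq a_j+C\varepsilon_m,\qquad\bb(Q)\leq b_j+C\varepsilon_m,\qquad\bs(Q)\leq C.
\end{equation}
\end{lemma}
\begin{proof}
The left sides of \eqref{eq:suba} and \eqref{eq:subb} are nonnegative. Taking expectations with $j=m-1$ gives the first two inequalities, and the same inequality for $\EE\bs$. Since $\sum_m\varepsilon_m<\infty$, these three nonnegative sequences converge. For $j=\lceil m/2\rceil$ there are at least $cL_m$ cubes $P$. They split into $3^n$ classes, in each of which the cubes $3P$ have disjoint interiors. So Lemma~\ref{lem:subadd} and \ref{Q4}, applied to the matrix entries, give \eqref{eq:ld}.

Let $q$ be a unit vector and $p=sq$. By \eqref{eq:euler} and \eqref{eq:slope}, on a regular cube,
\begin{equation}\label{eq:J}
e_Q(v_Q^*-v_Q)=q\cdot\bb(Q)q+s^2q\cdot\ba(Q)q-2s+O(m^CL^{-1/4}|s|).
\end{equation}
Taking expectations and letting $m\to\infty$ gives $b+as^2\geq2s$ for all $s$. Hence $ab\geq1$.
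\end{proof}

\subsection{The key lemma}
We now show that $ab=1$, with a rate. Set
$$\tau_m:=(a_{m-1}-a_m)+(b_{m-1}-b_m)+C_1\varepsilon_m,\qquad S_m:=\sum_{i=m_1}^m2^{i-m}\tau_i.$$
Here $m_1$ is a large fixed integer, and $C_1$ is chosen so that $\tau_m\geq|a_{m-1}-a_m|+|b_{m-1}-b_m|+\varepsilon_m$. The series $\sum\tau_m$ converges, so $S_m\to0$.

\begin{lemma}\label{lem:key}
For large $m$, we have $a_mb_m-1\leq CS_m$.
\end{lemma}
\begin{proof}
\emph{Step 1: the variance of $\bb$.} Let $V_m:=\EE|\bb(Q)-b_m|^2$, with the Frobenius norm, and let $Z:=\avg_{m-1}\bb(P)-\bb(Q)$. By \eqref{eq:subb} and \eqref{eq:ld}, $-C\varepsilon_m\leq Z\leq C$ on an overwhelming event. There $|Z|^2\leq C(\operatorname{tr}Z+C\varepsilon_m)$, and so $\EE|Z|^2\leq C\tau_m$. Each of the $15^n$ matrices $\bb(P)$ is independent of all but $5^n$ of them. Hence the variance of their average is at most $3^{-n}V_{m-1}$. It follows that $V_m\leq\frac12V_{m-1}+C\tau_m$, and therefore
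\begin{equation}\label{eq:var}
V_m\leq CS_m.
\end{equation}

For the rest of the proof, fix a unit vector $q$ and let $p:=b_mq$. Set $u_P:=v_P^*-v_P$ for every cube $P$, and $u:=u_Q$. Let $j_0:=\lceil m/2\rceil$. We work on the overwhelming event where Lemma~\ref{lem:subadd} holds for $Q$, and \eqref{eq:ld} holds for $Q$ and all its $j$-cubes with $j\geq j_0$. Expectations are restricted to this event. On it $e_Q(u)\leq C$.

\emph{Step 2: mean gradients of $u$.} For $j_0\leq j<m$, Lemma~\ref{lem:subadd} gives
\begin{equation}\label{eq:close}
\EE\avg_je_P(u-u_P)\leq C(\tau_{j+1}+\dots+\tau_m)\leq C2^{m-j}S_m.
\end{equation}
By \eqref{eq:euler} and \eqref{eq:slope},
$$\mg uP=\mg{(u-u_P)}P+(\bb(P)-b_j)q+(b_j-b_m)q+O(\varepsilon_m).$$
By \eqref{eq:euler} and \eqref{eq:ld}, the square of the first term is at most $Ce_P(u-u_P)$. Using \eqref{eq:var}, \eqref{eq:close} and $S_j\leq2^{m-j}S_m$, we obtain
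\begin{equation}\label{eq:means}
\EE\avg_j|\mg uP|^2\leq C2^{m-j}S_m.
\end{equation}

\emph{Step 3: the oscillation of $u$.} Let $Q'$ and $Q''$ be the central $(m-1)$-cube and $(m-2)$-cube of $Q$. Let $F:=Iu$, and let $\bar F$ be its mean on $Q'$. Write $\|\cdot\|$ for the root mean square on $Q'$, and $\mathsf P_j$ for the operator that averages a function over each $j$-cube. We use the multiscale Poincar\'e inequality (see \cite[Chapter 1]{AKM})
\begin{equation}\label{eq:mp}
\|F-\bar F\|\leq CL_{j_0}\|\nabla F\|+C\sum_{j=j_0}^{m-1}L_j\|\mathsf P_j\nabla F\|.
\end{equation}
To prove it, solve $-\Delta\zeta=F-\bar F$ on $Q'$ with the Neumann condition, and let $Y:=\nabla\zeta$. Cosine series give $\|\nabla Y\|+L_{m-1}^{-1}\|Y\|\leq C\|F-\bar F\|$. The number $\|F-\bar F\|^2$ is the mean of $\nabla F\cdot Y$. Insert
$$Y=(Y-\mathsf P_{j_0}Y)+\sum_{j=j_0}^{m-2}(\mathsf P_jY-\mathsf P_{j+1}Y)+\mathsf P_{m-1}Y,$$
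and use $\|Y-\mathsf P_jY\|\leq CL_j\|\nabla Y\|$. This gives \eqref{eq:mp}.

By \eqref{eq:interp}, $\|\nabla F\|\leq m^C$. By \eqref{eq:interp} and \eqref{eq:mg}, replacing the mean of $\nabla F$ on each $j$-cube $P\subset Q'$ by $\mg uP$ changes $\|\mathsf P_j\nabla F\|$ by at most $m^CL_j^{-1/4}\leq\varepsilon_m$. So \eqref{eq:means}, \eqref{eq:mp} and Minkowski's inequality give
\begin{equation}\label{eq:osc}
L^{-1}\big(\EE\|F-\bar F\|^2\big)^{1/2}\leq C\varepsilon_m+C\sum_{j<m}15^{j-m}\,2^{(m-j)/2}S_m^{1/2}\leq CS_m^{1/2}.
\end{equation}

\emph{Step 4: a Caccioppoli inequality.} Both $v_Q$ and $v_Q^*$ are $e_Q$-orthogonal to every function $\chi$ supported in $3Q''$. For $v_Q^*$ this follows from \eqref{eq:euler}, because $\hat\chi=0$ where $\nabla\psi_Q\neq0$. Let $\varphi$ equal one on $2Q''$ and vanish outside $3Q''$, with $|\nabla\varphi|\leq C/L$. Set $\tilde u:=u-\bar F$. For each edge $xy$,
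$$(\varphi_x\tilde u_x-\varphi_y\tilde u_y)^2=(\tilde u_x-\tilde u_y)(\varphi_x^2\tilde u_x-\varphi_y^2\tilde u_y)+\tilde u_x\tilde u_y(\varphi_x-\varphi_y)^2.$$
The first term on the right sums to zero over the edges of $Q$. Hence
\begin{equation}\label{eq:cacc}
|Q''|\,e_{Q''}(u)\leq CL^{-2}\sum_{xy\text{ edge of }Q'}|x-y|^2(\tilde u_x^2+\tilde u_y^2).
\end{equation}
Let $P\subset Q'$ be a $j_0$-cube, and let $F_P$ be the mean of $F$ on $P$. For each edge of $P$, average \eqref{eq:interp} over the points of $P$ within distance one of its midpoint. By \ref{R1} and the Poincar\'e inequality on $P$,
$$\sum_{xy\text{ edge of }P}|x-y|^2\big((u_x-F_P)^2+(u_y-F_P)^2\big)\leq m^C\int_P\big((\cD u)^2+(F-F_P)^2\big)\leq m^CL_{j_0}^2\int_P(\cD u)^2.$$
Since $\bs(P)\leq C$, we also have
$$\sum_{xy\text{ edge of }P}|x-y|^2(F_P-\bar F)^2\leq C\int_P(F-\bar F)^2.$$
Summing over $P$ and using \eqref{eq:cacc}, we get $e_{Q''}(u)\leq CL^{-2}\|F-\bar F\|^2+m^CL^{-1}$.

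\emph{Step 5: conclusion.} The last bound and \eqref{eq:osc} give $\EE e_{Q''}(u)\leq CS_m$. By \eqref{eq:close} with $j=m-2$, we deduce that $\EE e_{Q''}(u_{Q''})\leq CS_m$. On the other hand, \eqref{eq:J} with $s=b_m$ gives
$$\EE e_{Q''}(u_{Q''})=b_{m-2}+a_{m-2}b_m^2-2b_m+O(\varepsilon_m)=b_m(a_mb_m-1)+O(S_m).$$
Since $b_m\to b>0$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:flat}
There is $c_1\in(0,1/10]$, depending only on $n$ and the rule, such that on an overwhelming event an $m$-cube $Q$ is regular and satisfies
$$\ba(Q)\leq a+L_m^{-c_1},\qquad\bb(Q)\leq a^{-1}+L_m^{-c_1}.$$
\end{proposition}
\begin{proof}
Lemmas~\ref{lem:means} and~\ref{lem:key} give $ab=1$. Let $T_m:=\sum_{i>m}\tau_i$. Since $a_m\geq a-C\varepsilon_m$ and $b_m\geq b-C\varepsilon_m$,
$$T_m\leq(a_m-a)+(b_m-b)+C\varepsilon_m\leq C(a_mb_m-ab)+C\varepsilon_m\leq CS_m.$$
Set $\Phi_m:=T_m+S_m/2$, so that $\Phi_m\leq CS_m$. From $S_m=S_{m-1}/2+\tau_m$ we compute
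$$\Phi_{m-1}-\Phi_m=S_m/2\geq c\,\Phi_m.$$
Hence $\Phi_m$ decays exponentially in $m$, and $|a_m-a|+|b_m-b|\leq T_m\leq CL_m^{-c}$. We conclude by \eqref{eq:ld}.
\end{proof}

\section{Upper bound on the discrete eigenvalues: from continuous to discrete}\label{sec:upper}

We treat the two problems together. Define
$$\cE(u):=a^{-1}h^{n-2}E(u),\qquad (\mu,\mu_N):=\begin{cases}\big(\mathrm{vol}_M,\ \theta^{-1}h^n\sum_{x\in\Gamma}\delta_x\big)&\text{(Neumann)},\\[2pt] \big(\mathrm{vol}_\Sigma,\ \theta_w^{-1}h^{n-1}\sum_{x\in B}\delta_x\big)&\text{(Steklov)}.\end{cases}$$
We write $\|\cdot\|_\mu$ and $\|\cdot\|_{\mu_N}$ for the corresponding $L^2$-norms, and $\|\cdot\|$ for the norm of $L^2(M)$. Let $\nu_k$ be the min--max values of $\|\nabla\phi\|^2/\|\phi\|_\mu^2$, and let $\nu_k^N$ be those of $\cE(u)/\|u\|_{\mu_N}^2$. Theorems~\ref{thm1} and~\ref{thm2} both state that $|\nu_k^N-\nu_k|\leq N^{-\alpha}$ for $k\leq N^\alpha$.

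\subsection{Good cubes}
Let $m$ be the largest integer with $L_m\leq h^{-1/(6n+4)}$. Set
$$L:=L_m,\qquad\ell:=\ell_m/2,\qquad\delta:=L^{-c_1}.$$
Then $m$ is comparable to $\log N$, so overwhelming events hold with high probability. Also $h^{1/2}\leq L^{-3n-2}$.

Fix a smooth triangulation of $M$ with each simplex contained in one of our charts. In each simplex, take the cubes of a coordinate grid of mesh $h^{1/2}$ that lie inside it. Give each of them the frozen chart at its centre. It becomes a parallelepiped of size comparable to $h^{-1/2}$, on which \eqref{eq:chart} holds with $\xi=O(h^{1/2})$. Tile $\R^n$ by $m$-cubes, and keep those cubes $Q$ for which $3Q$ lies in the parallelepiped. The cubes we keep are disjoint. They cover $M$ up to a set of $g$-volume $C(h^{1/2}+Lh^{1/2})\leq CL^{-1}$.

Such a cube is \emph{good} if $3Q$ is faithful and the points in $3Q$, viewed as a flat configuration, satisfy the conclusions of Proposition~\ref{prop:flat} and Lemma~\ref{lem:density}(i).

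We apply the same construction to $\Sigma$, with the charts frozen at points of $\Sigma$. It gives $(n-1)$-dimensional \emph{boundary cubes} $Q$. A boundary cube is \emph{good} if the box $3Q\times[0,L]$, in Fermi coordinates, is faithful and its points satisfy the conclusion of Lemma~\ref{lem:density}(ii).

\begin{lemma}\label{lem:good}
With high probability, the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The graph $G$ is $\ell$-regular on $M_N$ and has no edge longer than $\ell$.
\item The good cubes cover $M$ up to a set of $g$-volume $CL^{-1}$, and the good boundary cubes cover $\Sigma$ up to a set of $g$-area $CL^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:regular} and a union bound. By Lemma~\ref{lem:couple}, a cube fails to be good with probability at most $Ch^{1/2}L^{3n}+Ce^{-cm^2}\leq L^{-1}$. The cubes of either kind split into $3^n$ classes, in each of which these events are independent. There are at least $c(hL)^{-1}\geq cL^3$ cubes of each kind, unless $\Sigma$ is empty and there are no boundary cubes. So (ii) follows from \ref{Q4} with $s=L^{-1}$.
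\end{proof}

Until the end of the proof of Theorem~\ref{thm3}, we work on this event and take $N$ large. The large component has at least $cN\ell^{-n}$ vertices, and every other component has at most $\ell^{n+1}$. So the large component is $\Gamma$.

Near a good cube $Q$, the graph $G$ coincides with the truncated flat graph, and the vertices of $\Gamma$ are exactly the $\ell_m$-large vertices of the flat configuration. The same is true near the layer $Q\times[0,w)$ over a good boundary cube. Thus the edges of a good cube are edges of $\Gamma$, and different good cubes have no edge in common.

The $C\ell$-neighbourhood of the set not covered by good cubes has $g$-volume at most $m^CL^{-1}$. By \ref{R1}, this neighbourhood contains at most $m^CL^{-1}h^{-n}$ vertices and edges. In the same way, at most $m^CL^{-1}h^{1-n}$ vertices of $B$ do not lie over a good boundary cube.

\subsection{Quadrature bound}
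\begin{lemma}\label{lem:quad}
For every $\phi\in C^1(M)$, we have $\big|\int\phi\,d\mu_N-\int\phi\,d\mu\big|\leq C\delta\|\phi\|_{C^1}$.
\end{lemma}
\begin{proof}
Consider a good cube in the Neumann case, or the layer $Q\times[0,w)$ over a good boundary cube in the Steklov case. By Lemma~\ref{lem:density} and \eqref{eq:chart}, its $\mu_N$-measure is $1+O(\varepsilon_m)$ times its $\mu$-measure. The oscillation of $\phi$ on it is at most $CLh\|\phi\|_{C^1}$. The rest of $M$ has measure at most $m^CL^{-1}$ for both $\mu$ and $\mu_N$.
\end{proof}

\subsection{Discrete energy of the corrected smooth functions}
For $\phi\in C^2(M)$ and a good cube $Q$, let $p_Q$ be the gradient of $\phi$ at the centre of $Q$ in the frozen chart. Then $|p_Q|\leq Ch\|\phi\|_{C^1}$, and on $2Q$ the gradient of $\phi$ in this chart differs from $p_Q$ by at most $CLh^2\|\phi\|_{C^2}$. By \eqref{eq:chart},
\begin{equation}\label{eq:riemann}
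\Big(h^{n-2}\sum_{Q\text{ good}}|Q|\,|p_Q|^2\Big)^{1/2}\leq\|\nabla\phi\|+Ch^{1/2}\|\phi\|_{C^2}.
\end{equation}
Define a linear map into the functions on $\Gamma$ by
$$\mathcal S\phi:=\phi|_\Gamma+\sum_{Q\text{ good}}\chi_Q,$$
where $\chi_Q\in\mathcal F_0(Q)$ is the corrector of Section~\ref{sec:flat} for the slope $p_Q$.

\begin{lemma}\label{lem:upper}
For every $\phi\in C^2(M)$,
$$\cE(\mathcal S\phi)\leq\|\nabla\phi\|^2+C\delta\|\phi\|_{C^2}^2,\qquad\big|\|\mathcal S\phi\|_{\mu_N}^2-\|\phi\|_\mu^2\big|\leq C\delta\|\phi\|_{C^1}^2.$$
\end{lemma}
\begin{proof}
On the edges of a good cube $Q$ we have $\mathcal S\phi=v_Q+(\phi-z_{p_Q})$. Hence
$$e_Q(\mathcal S\phi)^{1/2}\leq(a+\delta)^{1/2}|p_Q|+m^CLh^2\|\phi\|_{C^2}.$$
By \eqref{eq:riemann}, these edges contribute at most $\|\nabla\phi\|^2+C\delta\|\phi\|_{C^2}^2$ to $\cE(\mathcal S\phi)$. There are at most $m^CL^{-1}h^{-n}$ other edges. On each of them $\mathcal S\phi=\phi$, and the increment is at most $\ell h\|\phi\|_{C^1}$. So they contribute at most $m^CL^{-1}\|\phi\|_{C^1}^2$.

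The second estimate follows from $|\mathcal S\phi-\phi|\leq CLh\|\phi\|_{C^1}$ and Lemma~\ref{lem:quad} applied to $\phi^2$.
\end{proof}

\subsection{Proof of the upper bound}
Weyl's law gives $\nu_k\leq Ck$ for both problems. Let $\phi$ be a combination of the first $k+1$ eigenfunctions. Iterating the elliptic estimate for the Neumann boundary problem, and using the Sobolev embedding, we have $\|\phi\|_{C^2}\leq C(1+k)^{\gamma_0}\|\phi\|_\mu$ for some $\gamma_0=\gamma_0(n)$. Set $\gamma:=2\gamma_0+2$. If $\delta(1+k)^\gamma\leq c$, Lemma~\ref{lem:upper} shows that $\mathcal S$ maps the span of these eigenfunctions injectively into $L^2(\mu_N)$. The min--max principle then gives
\begin{equation}\label{eq:upper}
\nu_k^N\leq\nu_k+C\delta(1+k)^\gamma.
\end{equation}

\section{Upper bound on the continuous eigenvalues: from discrete to continuous}\label{sec:lower}

Let $I$ be the interpolation of Lemma~\ref{lem:interp} on $M_N$. In terms of the metric $g$, \eqref{eq:interp} gives
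\begin{equation}\label{eq:crude}
\|\nabla Iu\|^2\leq m^C\cE(u),\qquad\|\cD u\|^2\leq m^Ch^2\cE(u).
\end{equation}
The factor $m^C$ cannot be used in a sharp comparison. We remove it by testing $\nabla Iu$ against smooth gradients.

\subsection{Energy estimate for the smoothed functions}
\begin{lemma}\label{lem:dual}
For every function $u$ on $\Gamma$ and every $\phi\in C^2(M)$,
$$\int_M\nabla\phi\cdot\nabla Iu\leq\big(\|\nabla\phi\|+C\delta\|\phi\|_{C^2}\big)\,\cE(u)^{1/2}.$$
\end{lemma}
\begin{proof}
Let $\Psi:=\sum_Q\psi_Q$, where all sums run over the good cubes. The set $\{\Psi\neq1\}$ has $g$-volume at most $CL^{-1/2}$. By \eqref{eq:crude}, inserting $\Psi$ changes the integral by at most $m^CL^{-1/4}\|\phi\|_{C^1}\cE(u)^{1/2}$.

On each good cube, replace the metric by the Euclidean one and $\nabla\phi$ by $p_Q$. The total error is at most $m^Ch^{1/2}\|\phi\|_{C^2}\cE(u)^{1/2}$. Then use \eqref{eq:mg} to replace $\int_Q\psi_Q\nabla Iu$ by $|Q|\mg uQ$. By the Cauchy--Schwarz inequality, the total error is at most $m^CL^{-1/2}\|\phi\|_{C^1}\cE(u)^{1/2}$.

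By \eqref{eq:euler} and the bound $\bb(Q)\leq a^{-1}+\delta$, the remaining sum satisfies
\begin{align*}
h^{n-2}\sum_Q|Q|\,p_Q\cdot\mg uQ&\leq(a^{-1}+\delta)^{1/2}h^{n-2}\sum_Q|Q|\,|p_Q|\,e_Q(u)^{1/2}\\
&\leq(1+a\delta)^{1/2}\Big(h^{n-2}\sum_Q|Q|\,|p_Q|^2\Big)^{1/2}\cE(u)^{1/2}.
\end{align*}
We conclude by \eqref{eq:riemann}.
\end{proof}

Set $\Lambda:=\delta^{-1/(4n)}$ and $\eta:=\delta^{1/(20n)}$. Let $\Pi$ be the spectral projection of the Neumann Laplacian of $M$ onto $[0,\Lambda]$. For both problems we use the smoothing map
$$Ju:=\Pi Iu.$$
Let $\phi$ be in the range of $\Pi$, with mean $\bar\phi$. Elliptic regularity, the embedding $H^{2n}\subset C^2$, and the Poincar\'e and trace inequalities give
\begin{equation}\label{eq:bernstein}
\|\phi-\bar\phi\|_{C^2}\leq C\Lambda^n\|\nabla\phi\|,\qquad\|\phi\|_{C^1}\leq C\Lambda^n(\|\nabla\phi\|+\|\phi\|_\mu).
\end{equation}
Since $\int_M\nabla Ju\cdot\nabla Iu=\|\nabla Ju\|^2$, Lemma~\ref{lem:dual} applied to $Ju$ minus its mean gives
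\begin{equation}\label{eq:Jenergy}
\|\nabla Ju\|\leq(1+C\delta\Lambda^n)\,\cE(u)^{1/2}\leq(1+\eta)\,\cE(u)^{1/2}.
\end{equation}

\subsection{Quadrature bound on the smoothed functions}
\begin{lemma}\label{lem:mass}
For every function $u$ on $\Gamma$,
$$\|u-Ju\|_{\mu_N}\leq\eta\,\cE(u)^{1/2},\qquad\big|\|u\|_{\mu_N}-\|Ju\|_\mu\big|\leq C\eta\big(\cE(u)^{1/2}+\|u\|_{\mu_N}\big).$$
\end{lemma}
\begin{proof}
Let $\phi:=Ju$ and $r:=Iu-\phi$. By \eqref{eq:crude},
$$\|r\|^2\leq m^C\Lambda^{-1}\cE(u),\qquad\|r\|_{H^1}^2\leq m^C\cE(u).$$
For $x\in\Gamma$ and almost every $y\in B_1(x)$, \eqref{eq:interp}, \eqref{eq:bernstein} and \eqref{eq:Jenergy} give
$$|u(x)-\phi(x)|\leq m^C\cD u(y)+|r(y)|+Ch\Lambda^n\cE(u)^{1/2}.$$
Square this inequality, average over $y\in B_1(x)$, and integrate against $\mu_N$. Each point $y$ lies in at most $m^C$ of these balls, and the total mass of $\mu_N$ is bounded by Lemma~\ref{lem:quad}.

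In the Neumann case, \eqref{eq:crude} gives
$$\|u-\phi\|_{\mu_N}^2\leq m^C\big(h^2+\Lambda^{-1}+h^2\Lambda^{2n}\big)\cE(u).$$
In the Steklov case, the balls lie in the collar $\mathcal N$ of $g$-width $(w+1)h$. The trace inequality on the hypersurfaces parallel to $\Sigma$ gives $\int_{\mathcal N}r^2\,d\mathrm{vol}_g\leq Ch\|r\|\,\|r\|_{H^1}$. Hence
$$\|u-\phi\|_{\mu_N}^2\leq m^Ch^{-1}\int_{\mathcal N}\big((\cD u)^2+r^2\big)d\mathrm{vol}_g+Ch^2\Lambda^{2n}\cE(u)\leq m^C\big(h+\Lambda^{-1/2}+h^2\Lambda^{2n}\big)\cE(u).$$
In both cases the bound is at most $\eta^2\cE(u)$. This is the first estimate.

By Lemma~\ref{lem:quad}, \eqref{eq:bernstein} and \eqref{eq:Jenergy},
$$\big|\|\phi\|_{\mu_N}^2-\|\phi\|_\mu^2\big|\leq C\delta\Lambda^{2n}\big(\cE(u)+\|\phi\|_\mu^2\big)\leq\eta^2\big(\cE(u)+\|\phi\|_\mu^2\big).$$
Together with the first estimate, this gives the second.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
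Assume that $\eta(1+k)^\gamma\leq c$. Let $u$ be a combination of the first $k+1$ discrete eigenvectors. In the Steklov case these are extended harmonically from $B$ to $\Gamma$. By \eqref{eq:upper},
$$\cE(u)\leq\nu_k^N\|u\|_{\mu_N}^2\leq C(1+k)\|u\|_{\mu_N}^2.$$
Lemma~\ref{lem:mass} gives $\|Ju\|_\mu\geq(1-C\eta(1+k)^{1/2})\|u\|_{\mu_N}$. So the functions $Ju$ form a space of dimension $k+1$ in $L^2(\mu)$. By \eqref{eq:Jenergy} and the min--max principle, $\nu_k\leq(1+C\eta(1+k)^{1/2})\nu_k^N$. Combining this with \eqref{eq:upper}, we get
\begin{equation}\label{eq:final}
|\nu_k^N-\nu_k|\leq C\eta(1+k)^\gamma.
\end{equation}
We have $\eta\leq CN^{-c_2}$, where $c_2>0$ depends only on $n$ and the rule. Both theorems follow with $\alpha:=c_2/(2\gamma+2)$. Almost sure convergence follows from the Borel--Cantelli lemma. \qed

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}\label{sec:last}

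\subsection{Convergence of eigenvectors}
In this subsection the constants may depend on $k$. Let $k_-\leq i\leq k_+$ be the indices with $\nu_i=\nu_k$. Let $(f_j)$ be an orthonormal eigenbasis of $L^2(\mu)$. Let $(u_i)$ be an orthonormal discrete eigenbasis in which $u_k$ is a multiple of the given eigenvector, and set $\phi_i:=Ju_i$ for $i\leq k_+$. By Lemma~\ref{lem:mass} and polarization, the Gram matrix of the $\phi_i$ in $L^2(\mu)$ differs from the identity by $O(\eta)$. By \eqref{eq:Jenergy} and \eqref{eq:final}, $\|\nabla\phi_i\|^2\leq\nu_i+C\eta$. The Gram--Schmidt process changes the coefficients by $O(\eta)$. It gives orthonormal functions $\phi_i'$ which satisfy the same energy bound.

Let $r\leq k_+$ be an index with $\nu_r<\nu_{r+1}$, and set $t_j:=\sum_{i\leq r}\langle\phi_i',f_j\rangle_\mu^2$. Then $0\leq t_j\leq1$ and $\sum_jt_j=r+1$. Therefore
$$(\nu_{r+1}-\nu_r)\sum_{j>r}t_j\leq\sum_j\nu_jt_j-\sum_{j\leq r}\nu_j\leq\sum_{i\leq r}\big(\|\nabla\phi_i'\|^2-\nu_i\big)\leq C\eta.$$
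So the spans of $\phi'_0,\dots,\phi'_r$ and of $f_0,\dots,f_r$ are within $C\eta^{1/2}$ of each other in $L^2(\mu)$. Apply this with $r=k_+$, and also with $r=k_--1$ if $k_->0$. We find that $\|\phi_k-f\|_\mu^2\leq C\eta$, where $f$ is the projection of $\phi_k$ onto the eigenspace of $\nu_k$.

By \eqref{eq:bernstein} and Lemma~\ref{lem:quad}, $\|\phi_k-f\|_{\mu_N}^2\leq C\eta+C\delta\Lambda^{2n}\leq C\eta$. Lemma~\ref{lem:mass} then gives $\|u_k-f\|_{\mu_N}^2\leq C\eta\leq N^{-\alpha}$. This proves Theorem~\ref{thm3}. \qed

\subsection{Failure below the threshold}
Let $t<t'<t_c$ and $\ell:=(\log N)^2$. In a frozen chart of radius $C\ell$, the intensity is at most $1+o(1)$ and the edges have Euclidean length at most $t+o(1)$. After a dilation by a factor $1+o(1)$, the graph in this chart can therefore be coupled with a subgraph of the flat model with parameter $t'$. By \ref{Q2} and a union bound, with high probability every component of $G$ has diameter at most $\ell$. By the Poisson tail bound, with high probability each component then has at most $v:=\ell^{n+1}$ vertices.

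An eigenvector of a component with a positive eigenvalue has mean zero on the set that carries the norm, which is either the component or its boundary. So its maximum modulus is at most its oscillation. The square of the oscillation is at most $v$ times the energy. Hence its squared norm is at most $v^2$ times the energy, and the eigenvalue is at least $v^{-2}=(\log N)^{-4n-4}$. This proves Theorem~\ref{thm4}. \qed

\begin{thebibliography}{99}

\bibitem{AP} P.~Antal and A.~Pisztora, \emph{On the chemical distance for supercritical Bernoulli percolation}, Ann. Probab. 24 (1996).

\bibitem{AD} S.~Armstrong and P.~Dario, \emph{Elliptic regularity and quantitative homogenization on percolation clusters}, Comm. Pure Appl. Math. 71 (2018).

\bibitem{AKM} S.~Armstrong, T.~Kuusi and J.-C.~Mourrat, \emph{Quantitative stochastic homogenization and large-scale regularity}, Grundlehren Math. Wiss. 352, Springer, 2019.

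\bibitem{AS} S.~Armstrong and C.~Smart, \emph{Quantitative stochastic homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem{AV1} S.~Armstrong and R.~Venkatraman, \emph{Quantitative homogenization and large-scale regularity of Poisson point clouds}, arXiv preprint, 2023.

\bibitem{AV2} S.~Armstrong and R.~Venkatraman, \emph{Optimal convergence rates for the spectrum of the graph Laplacian on Poisson point clouds}, arXiv preprint, 2023.

\bibitem{AB} S.~Audet-Beaumont, \emph{A graph discretization of the Steklov and Neumann problems on domains in complete Riemannian manifolds}, arXiv:2611.17491.

\bibitem{BC} A.~Braides and M.~Caroccia, \emph{Asymptotic behavior of the Dirichlet energy on Poisson point clouds}, J. Nonlinear Sci. 33 (2023).

\bibitem{BIK} D.~Burago, S.~Ivanov and Y.~Kurylev, \emph{A graph discretization of the Laplace--Beltrami operator}, J. Spectr. Theory 4 (2014), 675--714.

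\bibitem{CG} J.~Calder and N.~Garc\'ia Trillos, \emph{Improved spectral convergence rates for graph Laplacians on $\varepsilon$-graphs and $k$-NN graphs}, Appl. Comput. Harmon. Anal. 60 (2022).

\bibitem{CGR} B.~Colbois, A.~Girouard and B.~Raveendran, \emph{The Steklov spectrum and coarse discretizations of manifolds with boundary}, Pure Appl. Math. Q. 14 (2018), 357--392.

\bibitem{DP} J.-D.~Deuschel and A.~Pisztora, \emph{Surface order large deviations for high-density percolation}, Probab. Theory Related Fields 104 (1996).

\bibitem{Fa} A.~Faggionato, \emph{Stochastic homogenization of random walks on point processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. 59 (2023).

\bibitem{GGHS} N.~Garc\'ia Trillos, M.~Gerlach, M.~Hein and D.~Slep\v cev, \emph{Error estimates for spectral convergence of the graph Laplacian on random geometric graphs toward the Laplace--Beltrami operator}, Found. Comput. Math. 20 (2020).

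\bibitem{HM} O.~H\"aggstr\"om and R.~Meester, \emph{Nearest neighbor and hard sphere models in continuum percolation}, Random Structures Algorithms 9 (1996).

\bibitem{In} M.~Inagaki, \emph{Spectral convergence of graph Laplacians with Ricci curvature bounds and in non-collapsed Ricci limit spaces}, arXiv:2506.07427.

\bibitem{Ja} S.~Janson, \emph{Large deviations for sums of partly dependent random variables}, Random Structures Algorithms 24 (2004).

\bibitem{Lu} J.~Lu, \emph{Graph approximations to the Laplacian spectra}, J. Topol. Anal. 14 (2022), 111--145.

\bibitem{Ly} A.~Lyons, \emph{Spectral convergence of the discrete Steklov problem}, arXiv:2610.40920.

\bibitem{Ma} T.~Mantuano, \emph{Discretization of compact Riemannian manifolds applied to the spectrum of Laplacian}, Ann. Global Anal. Geom. 27 (2005), 33--46.

\bibitem{Pe} M.~Penrose, \emph{Random geometric graphs}, Oxford University Press, 2003.

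\bibitem{PP} M.~Penrose and A.~Pisztora, \emph{Large deviations for discrete and continuous percolation}, Adv. in Appl. Probab. 28 (1996).

\bibitem{Ti} \'A.~Tim\'ar, \emph{Boundary-connectivity via graph theory}, Proc. Amer. Math. Soc. 141 (2013).

\end{thebibliography}
\end{document}
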